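\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notations}

\begin{document}

\title{Generalized Killing spinors on spheres and on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} A spinor $\psi$ is called generalized Killing if
$\nabla_{X}\psi=\frac12 AX\cdot\psi$ for a symmetric tensor $A$. We
classify these spinors on the round spheres of dimension $n\geq 4$:
they are all Killing, except for the canonical spinors of the
$3$-Sasakian structures of $S^{7}$. The classification is local, and
also shows that hyperbolic manifolds of dimension $n\geq 4$ have no such
spinors. We prove that a compact Einstein manifold of positive scalar
curvature and even dimension $n\geq 4$, $n\neq 6$, with a generalized
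Killing spinor is a round sphere. We deduce that the only simply
connected irreducible compact symmetric spaces with such spinors are the
spheres and $\mathbb{C}P^{3}$.

\section{Introduction}

Let $(M^{n},g)$ be a connected Riemannian spin manifold. A non-zero
spinor field $\psi$ is called generalized Killing if
\begin{equation}\label{gks}
\nabla_{X}\psi=\frac12\, AX\cdot\psi ,\quad\forall X\in TM,
\end{equation}
where $A$ is a symmetric endomorphism field. If $A$ is a constant
multiple of the identity, $\psi$ is a Killing spinor, and the complete
simply connected manifolds with such spinors were described by B\"{a}r
\cite{bar}. Equation (\ref{gks}) holds for the restriction of a parallel
spinor to a hypersurface with shape operator $A$ (see \cite{bgm}), and
all real analytic solutions arise in this way (see \cite{amm}). In
dimensions six and seven it describes half-flat $SU(3)$-structures and
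cocalibrated $G_{2}$-structures (see \cite{acfh}).

Since $A$ is one of the unknowns, (\ref{gks}) is non-linear. Moroianu
and Semmelmann \cite{ms1,ms2} raised the problem of finding its
solutions on round spheres and, more generally, on compact Einstein
manifolds of positive scalar curvature. They proved that all solutions
on $S^{2}$, $S^{4}$, $S^{5}$ and $S^{8}$ are Killing, and that $S^{4}$
is the only such Einstein manifold of dimension four with a solution.
They also treated the spheres when $A$ has at most two eigenvalues.
Non-Killing solutions exist on $S^{3}$ (see \cite{ms1,ms3,fm}) and on
$S^{7}$ (see \cite{af}). As far as we know, the problem has remained
open for the other spheres, and for Einstein manifolds of any dimension
greater than four.

Our approach is the one used by David \cite{david} for
conformal-Killing $2$-forms on quaternionic-K\"{a}hler manifolds: one
views a solution as a parallel section for a modified connection,
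obtains algebraic relations from the curvature of this connection, and
turns them into restrictions on holonomy. The connection $\mathcal D$
which we use is suggested by the theory of hypersurfaces, and for
$A=\mathrm{Id}$ it is the cone connection of \cite{bar}. Section
\ref{basic} collects the facts which we need.

Section \ref{main} is devoted to Theorem \ref{thm}. Its first part
classifies the local solutions of (\ref{gks}) in non-zero constant
curvature and any dimension $n\geq 4$. The point is that a Cayley
transform of $A$ preserves the $3$-form defined by $\psi$. The second
part concerns complete Einstein manifolds of positive scalar curvature.
We extend to $\mathcal D$ a theorem of Gallot on reducible cones (see
Proposition \ref{red}), and this solves the problem in all even
dimensions $n\geq 4$ other than six.

In Section \ref{appl} we give applications to spheres, to
$SU(3)$- and $G_{2}$-structures and to Einstein hypersurfaces. In
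Section \ref{sym} we find the irreducible compact symmetric spaces which
carry generalized Killing spinors (see Proposition \ref{symm}).

We do not classify the solutions on $S^{3}$. For general Einstein
manifolds of dimension six or of odd dimension we obtain only the
restriction stated in Theorem \ref{thm} ii).

\section{Spinors and holonomy}\label{basic}

\subsection{Basic definitions}

We identify $X\wedge Y$ with the endomorphism $Z\mapsto
g(X,Z)Y-g(Y,Z)X$. With $R_{X,Y}=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$,
a metric of constant curvature $\kappa$ has $R_{X,Y}=-\kappa X\wedge Y$.

Let $\Sigma$ be the complex spinor bundle and
$\langle\cdot,\cdot\rangle$ the real part of its Hermitian product.
Clifford multiplication satisfies $X\cdot X=-|X|^{2}$, and $X\wedge Y$
acts as $\frac12(X\cdot Y-Y\cdot X)$. The spin lift of
$\omega\in\mathfrak{so}(n)$ is $\frac12\omega\cdot$. Changing the sign
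of Clifford multiplication replaces $A$ by $-A$. Our arguments apply to
both signs, so we are free to make this change.

A solution of (\ref{gks}) has constant length, which we take to be one.
The map $X\mapsto X\cdot\psi$ is then isometric. Define a $3$-form and a
skew-symmetric product by
$$
\varphi(X,Y,Z)=g(X\times Y,Z)=\langle (X\wedge Y)\cdot\psi,Z\cdot\psi\rangle .
$$
Thus $(X\times Y)\cdot\psi$ is the orthogonal projection of $(X\wedge
Y)\cdot\psi$ onto $TM\cdot\psi$.

\subsection{The canonical spinor}\label{can}

A $3$-Sasakian structure on a $7$-manifold consists of orthonormal
Sasakian Killing fields $\xi_{1},\xi_{2},\xi_{3}$ with
$[\xi_{1},\xi_{2}]=2\xi_{3}$ and cyclic permutations. Let $E$ be their
span and $F=E^{\perp}$. The form
\begin{equation}\label{g2}
\xi_{1}\wedge\xi_{2}\wedge\xi_{3}+\frac12\sum_{i=1}^{3}\xi_{i}\wedge (d\xi_{i})|_{F}
\end{equation}
defines a $G_{2}$-structure compatible with $g$. The group $G_{2}$ fixes
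exactly one complex line of spinors, and a real unit section of this
line is called a canonical spinor. Agricola and Friedrich \cite{af}
proved that it satisfies (\ref{gks}), where, up to a common sign, $A=1$
on $E$ and $A=-3$ on $F$.

\subsection{Holonomy systems}

Let $G\subset SO(N)$ be compact and connected, and let $\bar R$ be an
algebraic curvature tensor on $\mathbb{R}^{N}$ with values in the Lie
algebra of $G$. We shall use the following results.

\begin{enumerate}
\item[(H1)] If $G$ is irreducible and not transitive on the unit sphere,
then $\bar R$ is $G$-invariant (Simons \cite{simons}, see also
\cite{olmos}). It is then the curvature tensor of a symmetric space, so
it vanishes if it is Ricci-flat.

\item[(H2)] The transitive groups are $SO(N)$; $U(m)$ and $SU(m)$ for
$N=2m$; $Sp(k)$, $Sp(k)U(1)$ and $Sp(k)Sp(1)$ for $N=4k$; and $G_{2}$,
$Spin(7)$, $Spin(9)$ for $N=7,8,16$ (see Chapter 7 of \cite{besse}).

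\item[(H3)] Let $\bar R$ be Ricci-flat. If $G=Sp(k)Sp(1)$, $k\geq 2$,
then $\bar R$ has values in $\mathfrak{sp}(k)$. If $G=Spin(9)$ and
$N=16$, then $\bar R=0$ (see \cite{alek}).

\item[(H4)] If the metric cone over a complete Riemannian manifold has
reducible holonomy, then it is flat (Gallot \cite{gallot}).
\end{enumerate}

\begin{notation}{\rm
We put
$$
H=\mathrm{tr}A,\qquad C(X,Y)=(\nabla_{X}A)Y-(\nabla_{Y}A)X .
$$
Since $A$ is symmetric, the cyclic sum of $g(C(X,Y),Z)$ is zero. The
eigenvalue of an eigenvector $x$ of $A$ is denoted by $a_{x}$. We often
omit the dots in Clifford products.}
\end{notation}

\section{The main result}\label{main}

Let $V=TM\oplus\mathbb{R}e_{0}$, where $e_{0}$ is a unit section
orthogonal to $TM$. The even Clifford algebra of $V$ acts on $\Sigma$,
with $X\cdot e_{0}$ acting as $X$. So $Spin(V_{p})$ acts on
$\Sigma_{p}$. We denote by $G_{p}\subset SO(V_{p})$ the image of the
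identity component of the stabilizer of $\psi(p)$.

\begin{thm}\label{thm}
Let $\psi$ be a generalized Killing spinor on a connected spin manifold
$(M,g)$ of dimension $n\geq 4$.

i) Suppose that $g$ has constant curvature $\kappa=\pm1$. Then
$\kappa=1$. Moreover, either $A=\pm\mathrm{Id}$, or $n=7$ and, on every
simply connected open subset, $\psi$ is a constant multiple of the
canonical spinor of a $3$-Sasakian structure.

ii) Suppose that $g$ is complete and $\mathrm{Ric}=(n-1)g$. Then either
$g$ has constant curvature $1$ and $A=\pm\mathrm{Id}$, or $G_{p}$ is
transitive on the unit sphere of $V_{p}$ for every $p$. In particular,
if $n$ is even and $n\neq 6$, then $(M,g)$ is the round sphere and
$\psi$ is a Killing spinor.
\end{thm}

The proof has three stages. We first compute the curvature of a
connection for which $\psi$ is parallel (Proposition \ref{conn}). Next
we solve the resulting algebraic equations in constant curvature and
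obtain i) (Propositions \ref{deg}--\ref{seven}). Lastly we study the
holonomy of the connection and obtain ii) (Propositions \ref{ker} and
\ref{red}).

Define a metric connection on $V$ by ${\mathcal
D}_{X}=\nabla_{X}-AX\wedge e_{0}$, that is,
$$
{\mathcal D}_{X}Y=\nabla_{X}Y-g(AX,Y)e_{0},\qquad {\mathcal D}_{X}e_{0}=AX .
$$
Its spin lift is $\nabla_{X}-\frac12AX\cdot$, so $\psi$ is $\mathcal
D$-parallel. The next statement is a form of the integrability
conditions of (\ref{gks}), for which see also \cite{bgm,ms1}.

\begin{prop}\label{conn}
There is a Ricci-flat algebraic curvature tensor $\bar R$ on $V$, all of
whose values annihilate $\psi$, such that for $X,Y\in TM$
\begin{align}
&\bar R_{X,Y}=R^{\mathcal D}_{X,Y}=R_{X,Y}+AX\wedge AY-C(X,Y)\wedge e_{0},\label{curv}\\
&\bar R_{X,e_{0}}e_{0}=WX,\qquad W:=HA-A^{2}-\mathrm{Ric}.\label{W}
\end{align}
\end{prop}

\begin{proof}
The expression for $R^{\mathcal D}$ follows from $[X\wedge e_{0},Y\wedge
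e_{0}]=X\wedge Y$. Since $\psi$ is parallel, $R^{\mathcal
D}_{X,Y}\cdot\psi=0$. The tensor $R+A\wedge A$ is an algebraic curvature
tensor on $TM$, the cyclic sum of $C$ vanishes and $W$ is symmetric.
Hence (\ref{curv}) and (\ref{W}) define an algebraic curvature tensor on
$V$. Let $r$ be its Ricci endomorphism. By the choice of $W$, we have
$r(X)=\mu(X)e_{0}$ for a $1$-form $\mu$.

Let $\{e_{1},\dots,e_{n}\}$ be an orthonormal frame of $TM$. The first
Bianchi identity gives, in the Clifford algebra of $V$,
$$
\sum_{\alpha=0}^{n}e_{\alpha}\cdot\bar R_{u,e_{\alpha}}=-r(u),\quad\forall u\in V.
$$
Multiply on the left by $e_{0}$ and apply the result to $\psi$. For
$u=X$ we get $-\bar R_{X,e_{0}}\cdot\psi=\mu(X)\psi$. The left side is
orthogonal to $\psi$, so both sides vanish. Then $r(e_{0})$ is a
multiple of $e_{0}$, and taking $u=e_{0}$ shows that it is zero.
\end{proof}

Assume now that $g$ has constant curvature $\kappa=\pm1$ and $n\geq4$,
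and fix a point of $M$. For eigenvectors $x,y$ of $A$, Proposition
\ref{conn} gives
\begin{equation}\label{cod}
C(x,y)\psi=(a_{x}a_{y}-\kappa)(x\wedge y)\psi,\qquad
C(x,y)=(a_{x}a_{y}-\kappa)\,x\times y .
\end{equation}
Taking the cyclic sum, we obtain for any three eigenvectors
\begin{equation}\label{tri}
\varphi(x,y,z)\neq0\ \Longrightarrow\ a_{x}a_{y}+a_{y}a_{z}+a_{z}a_{x}=3\kappa .
\end{equation}
With $s=\sqrt{-3\kappa}\in\mathbb{C}$, the last equality is equivalent
to
\begin{equation}\label{cay}
(a_{x}+s)(a_{y}+s)(a_{z}+s)=(a_{x}-s)(a_{y}-s)(a_{z}-s).
\end{equation}

We call two orthonormal eigenvectors $x,y$ \emph{adjacent} if
$a_{x}a_{y}\neq\kappa$. We call an orthonormal triple $(x,y,z)$
\emph{special} if $xy\psi=z\psi$, or equivalently $xyz\psi=-\psi$. The
following facts will be used repeatedly.

\begin{enumerate}
\item[(a)] If $x,y$ are adjacent, then $(x,y,x\times y)$ is special, by
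(\ref{cod}).
\item[(b)] The cyclic permutations of a special triple $(x,y,z)$ are
special. Hence $x\times y=z$, $y\times z=x$ and $z\times x=y$.
\item[(c)] If $v$ is orthogonal to a special triple $(x,y,z)$, then so
are $x\times v$, $y\times v$ and $z\times v$, by (b) and the
skew-symmetry of $\varphi$.
\end{enumerate}

\begin{prop}\label{deg}
The numbers $\pm s$ are not eigenvalues of $A$.
\end{prop}

\begin{proof}
Only the case $\kappa=-1$, $s=\sqrt3$ needs a proof. Let $E_{\pm}$ be
the eigenspaces for $\pm\sqrt3$ and $N$ the sum of the other
eigenspaces. By (\ref{cay}), if $\varphi(x,y,z)\neq0$, then one of the
three eigenvectors lies in $E_{+}$ if and only if one lies in $E_{-}$.
Therefore
\begin{equation}\label{incl}
E_{\pm}\times(E_{\pm}\oplus N)\subset E_{\mp},\qquad N\times N\subset N .
\end{equation}

Suppose that $x,y,w\in E_{+}$ are orthonormal. They are pairwise
adjacent. The vectors $z=x\times y$, $t=y\times w$ and $t'=x\times w$
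lie in $E_{-}$, and
$$
zt\psi=zyw\psi=ywz\psi=ywxy\psi=xw\psi=t'\psi .
$$
So $\varphi(z,t,t')=1$, which contradicts (\ref{incl}).

Suppose that $E_{+}$ has an orthonormal basis $x,y$, and let $z=x\times
y\in E_{-}$. Let $v$ be any unit eigenvector orthogonal to $x,y,z$. By
(\ref{incl}) and (c), $z\times v=0$. So $v$ is not adjacent to $z$, and
$a_{v}=1/\sqrt3$. It follows that $E_{-}=\mathbb{R}z$ and that $v$ is
adjacent to $x$. Then $x\times v$ is a unit vector of $E_{-}$ orthogonal
to $z$, which is impossible.

By symmetry, $\dim E_{\pm}\leq1$, and so $\dim N\geq2$. Suppose that
$E_{+}$ is spanned by a unit vector $x$. By (a), the map $v\mapsto
x\times v\in E_{-}$ is isometric on the sum of the eigenspaces in $N$
with eigenvalue different from $-1/\sqrt3$. If $E_{-}=0$, then
$A=-1/\sqrt3$ on $N$. Two orthonormal vectors of $N$ are then adjacent
and their product lies in $N$, contrary to (\ref{tri}). If $\dim
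E_{-}=1$, then, counting multiplicities, at most one eigenvalue of
$A|_{N}$ differs from $-1/\sqrt3$ and, by symmetry, at most one differs
from $1/\sqrt3$. So $N$ is a plane with eigenvalues $\pm1/\sqrt3$. Its
two eigenvectors are adjacent, and their product is a unit vector of $N$
orthogonal to both, which is absurd. Hence $E_{+}=0$, and likewise
$E_{-}=0$.
\end{proof}

\begin{prop}\label{spec}
We have $\kappa=1$. Up to the sign of $A$, either $A=\mathrm{Id}$, or
$n=7$ and $A$ has the eigenvalues $1$ and $-3$, with multiplicities $3$
and $4$. In the second case $(X\wedge Y)\psi=(X\times Y)\psi$ for all
$X,Y$.
\end{prop}

\begin{proof}
If no two eigenvectors are adjacent, then $\kappa=1$ and
$A=\pm\mathrm{Id}$. So we assume that an adjacent pair exists. By
Proposition \ref{deg}, the Cayley transform
$$
\tau_{x}=\frac{a_{x}+s}{a_{x}-s}\in\mathbb{C}\setminus\{0,1\}
$$
is defined for each eigenvector, and it determines $a_{x}$. By
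(\ref{cay}), $\varphi(x,y,z)\neq0$ implies $\tau_{x}\tau_{y}\tau_{z}=1$.
In particular, the product of two adjacent eigenvectors is an
eigenvector. Also,
\begin{equation}\label{sq}
\tau_{v}^{2}=\tau_{y}^{2}\iff a_{v}=a_{y}\ \text{ or }\ a_{v}a_{y}=-3\kappa .
\end{equation}

Fix a special triple of eigenvectors $(x,y,z)$ which contains an
adjacent pair. We allow cyclic relabelling of this triple. Below, $v$
denotes a unit eigenvector orthogonal to it, and such vectors exist
because $n\geq 4$. We claim:

\smallskip
$(*)$ \emph{Let $v$ be adjacent to $z$, and put $w=z\times v$. If $v$ is
adjacent to $x$, or $w$ is adjacent to $y$, then
$\tau_{v}^{2}=\tau_{y}^{2}$.}
\smallskip

Indeed, $x,y,z,v,w$ are orthonormal by (c), and $xy\psi=z\psi=vw\psi$.
Multiplying on the left by $vy$ gives $vx\psi=yw\psi$. Under either
hypothesis, both sides equal $t\psi$ for a unit eigenvector $t$. Hence
$\tau_{v}\tau_{x}=\tau_{y}\tau_{w}$. We also have
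$\tau_{x}\tau_{y}=\tau_{v}\tau_{w}$, and $(*)$ follows.

\smallskip
\emph{Every $v$ is adjacent to at least two of $x,y,z$.} Otherwise we
may assume that $a_{x}=a_{y}=b$ and $a_{v}=\kappa/b$. By (\ref{tri}),
$2ba_{z}=3\kappa-b^{2}$. If $b^{2}=\kappa$, then $a_{z}=b$ and the
triple contains no adjacent pair. So $b^{2}\neq\kappa$. Then $a_{z}\neq
b$, and $v$ is adjacent to $z$. By $(*)$ and (\ref{sq}), $w=z\times v$
cannot be adjacent to $y$, so $a_{w}=\kappa/b$. Now (\ref{tri}) for
$(z,v,w)$ gives $2ba_{z}=3b^{2}-\kappa$. Hence $b^{2}=\kappa$, a
contradiction.

\smallskip
\emph{Some $v$ is adjacent to all of $x,y,z$.} Suppose that a given $v$
is adjacent to $x$ and $z$ but not to $y$. By $(*)$ and (\ref{sq}),
$\kappa=1$ and $a_{v}=a_{y}=\epsilon=\pm1$. Then $w=z\times v$ has
$a_{w}=a_{x}$, and (\ref{tri}) reads
$(\epsilon+a_{x})(\epsilon+a_{z})=4$. So $a_{x}\neq-\epsilon$. Also
$a_{x}\neq\epsilon$, because $v$ is adjacent to $x$. Lastly
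$a_{x}a_{z}\neq1$, since otherwise $a_{x}+a_{z}=2\epsilon$ and
$a_{x}=\epsilon$. Thus $w$ is adjacent to $x$, $y$ and $z$.

\smallskip
Applying $(*)$ and its cyclic permutations to such a vector, we find
that $\tau_{x}^{2}=\tau_{y}^{2}=\tau_{z}^{2}=:\zeta$. Applying $(*)$ to
an arbitrary $v$, we find that $\tau^{2}=\zeta$ for every eigenvalue.
Since $\tau_{x}\tau_{y}\tau_{z}=1$, we have $\zeta^{3}=1$. If $\zeta=1$,
then $\tau_{x}=\tau_{y}=\tau_{z}=-1$, which is impossible. So $\zeta$ is
not real and $\kappa=1$. The eigenvalues lie in $\{1,-3\}$ or in
$\{-1,3\}$, and we may assume the former.

Let $E$ and $F\neq0$ be the eigenspaces for $1$ and $-3$. By
(\ref{tri}),
$$
E\times E\subset E,\qquad E\times F\subset F,\qquad F\times F\subset E .
$$
A unit vector $v\in F$ is adjacent to all unit eigenvectors orthogonal
to it. So multiplication by $v$ embeds each of $E$ and $F\cap v^{\perp}$
isometrically in the other. Thus $n=2\dim E+1$, and $\dim E\geq2$.

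For $x\in E$, let $J_{x}$ be the skew endomorphism $v\mapsto x\times v$
of $F$. It satisfies $(J_{x}v)\psi=xv\psi$, hence
$J_{x}^{2}=-|x|^{2}$. Take any orthonormal $x,y\in E$ and any unit $v\in
F$. Then $v'=J_{x}J_{y}v$ is a unit vector orthogonal to $v$, and
$v'\psi=xyv\psi=vxy\psi$. Therefore
$$
xy\psi=-vv'\psi=-(v\times v')\psi .
$$
So $(x,y,z)$ is special for $z=x\times y\in E$. Moreover
$v'\psi=vz\psi=-(J_{z}v)\psi$, which means that
$J_{x}J_{y}J_{z}=\mathrm{Id}$. If $x'\in E$ is orthogonal to $x,y,z$,
then $J_{x'}$ anticommutes with this product, so $x'=0$. Hence $\dim
E=3$ and $n=7$. We have now checked $(X\wedge Y)\psi=(X\times Y)\psi$ on
all pairs of eigenvectors, so it holds in general.
\end{proof}

Only finitely many spectra occur in Proposition \ref{spec}, so the
spectrum of $A$ is constant on $M$. The next proposition therefore
completes the proof of Theorem \ref{thm} i).

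\begin{prop}\label{seven}
In the second case of Proposition \ref{spec}, if $M$ is simply
connected, then $\psi$ is a constant multiple of the canonical spinor of
a $3$-Sasakian structure.
\end{prop}

\begin{proof}
Let $x,y$ be sections of $E$ and $v$ a section of $F$. The endomorphism
$\nabla_{X}A$ interchanges $E$ and $F$, and
$(\nabla_{X}A)x=4(\nabla_{X}x)^{F}$. By (\ref{cod}),
$(\nabla_{v}A)x-(\nabla_{x}A)v=4\,x\times v$. The $F$- and
$E$-components of this relation give
$$
(\nabla_{v}x)^{F}=x\times v,\qquad (\nabla_{y}x)^{F}=0 .
$$
The metric connection $\hat\nabla_{X}=\nabla_{X}-\frac12X\cdot$ on
$\Sigma$ is flat, because $\kappa=1$. From (\ref{gks}),
$$
\hat\nabla_{v}(x\psi)=(\nabla_{v}x-x\times v)\psi,\qquad
\hat\nabla_{y}(x\psi)=(\nabla_{y}x+x\times y)\psi .
$$
Hence $\hat\nabla$ preserves the real subbundle $E\cdot\psi$. So $E$ has
an orthonormal frame $\xi_{1},\xi_{2},\xi_{3}=\xi_{1}\times\xi_{2}$ with
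$\hat\nabla(\xi_{i}\psi)=0$, that is,
$$
\nabla_{v}\xi_{i}=\xi_{i}\times v,\qquad \nabla_{y}\xi_{i}=-\xi_{i}\times y .
$$
The $\xi_{i}$ are unit Killing fields, and they are Sasakian since
$\kappa=1$. These formulas also show that $[\xi_{1},\xi_{2}]=2\xi_{3}$,
with its cyclic permutations, and that $\varphi$ is the form (\ref{g2}).

The Lie algebra $\mathfrak{g}_{2}$ of $\varphi$ is the kernel of
$X\wedge Y\mapsto X\times Y$, so it annihilates $\psi$ by Proposition
\ref{spec}. Thus $\psi=e^{i\vartheta}\psi_{0}$, where $\psi_{0}$ is the
canonical spinor. Both $\nabla_{X}\psi_{0}$ and $AX\cdot\psi_{0}$ are
real spinors, so (\ref{gks}) gives $d\vartheta=0$.
\end{proof}

We turn to Einstein metrics. The next two propositions do not involve
$\psi$. They use only that $A$ is symmetric and that $\bar R$ is a
Ricci-flat algebraic curvature tensor satisfying (\ref{curv}), from
which (\ref{W}) follows. Replacing $e_{0}$ by $-e_{0}$ changes the sign
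of $A$. The first proposition is close to Fialkow's argument
\cite{fialkow} for Einstein hypersurfaces of Euclidean space.

\begin{prop}\label{ker}
Let $n\geq3$ and $\mathrm{Ric}=(n-1)g$. Then $|H|\geq n$. Suppose that
$H>0$, and let $a$ be the smaller root of $a(H-a)=n-1$. Then $a$ is
smooth, $0<a\leq1$, and $A=a\,\mathrm{Id}$ on $\ker W$. At a point where
$W=0$, we have $A=\mathrm{Id}$.
\end{prop}

\begin{proof}
Since $\bar R$ is Ricci-flat, $\mathrm{tr}W=0$, that is,
$H^{2}-|A|^{2}=n(n-1)$. As $|A|^{2}\geq H^{2}/n$, we get $|H|\geq n$.
This gives the stated properties of $a$.

The space $\ker W$ is $A$-invariant. Let $b$ be an eigenvalue of $A$ on
it and $b'=H-b$. Then $bb'=n-1$ and $b,b'>0$. The other $n-1$
eigenvalues of $A$ have sum $b'$, so
$$
n(n-1)\leq (b+b')^{2}-b^{2}-\frac{b'^{2}}{n-1}=2(n-1)+\frac{n-2}{n-1}\,b'^{2}.
$$
Hence $b'\geq n-1$ and $b=a$. If $W=0$, then $H=na$, and so $a=1$.
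\end{proof}

\begin{prop}\label{red}
Let $M$ be compact, $n\geq3$ and $\mathrm{Ric}=(n-1)g$. Suppose that
$V=V_{1}\oplus V_{2}$ is an orthogonal sum of non-zero $\mathcal
D$-parallel subbundles, preserved by all values of $\bar R$. Then
$A=\pm\mathrm{Id}$ and $g$ has constant curvature $1$.
\end{prop}

\begin{proof}
We may assume that $H>0$. By the symmetries of $\bar R$, we have $\bar
R_{V_{1},V_{2}}=0$, and $\bar R$ is the direct sum of Ricci-flat
curvature tensors on $V_{1}$ and $V_{2}$. Let $\Pi$ be the projection
onto $V_{1}$ and write
$$
\Pi e_{0}=fe_{0}+T,\qquad T\in TM .
$$
Then $0\leq f\leq1$ and $|T|^{2}=f(1-f)$. Since $T\wedge e_{0}=\Pi
e_{0}\wedge(e_{0}-\Pi e_{0})$, we have $WT=0$. Proposition \ref{ker}
gives $AT=aT$. The components of ${\mathcal D}_{X}(\Pi e_{0})=\Pi AX$
then yield
\begin{equation}\label{dT}
\mathrm{grad}f=2aT,\qquad \nabla_{X}T=(\Pi AX)^{TM}-fAX .
\end{equation}

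The set $U=\{0<f<1\}$ is dense. Indeed, suppose that $f=0$ on an open
set. There $e_{0}\in V_{2}$, so $AX={\mathcal D}_{X}e_{0}\in V_{2}$ for
all $X$. But $V_{1}\subset\ker W$, so $A=a\neq0$ on $V_{1}$, a
contradiction. The case $f=1$ is symmetric.

On $U$ put $f=\sin^{2}\theta$, with $0<\theta<\pi/2$, and $t=T/|T|$.
Then $\mathrm{grad}\,\theta=at$. The unit vectors
$$
n_{1}=\sin\theta\,e_{0}+\cos\theta\,t,\qquad n_{2}=\cos\theta\,e_{0}-\sin\theta\,t
$$
lie in $V_{1}$ and $V_{2}$. With $E_{i}=V_{i}\cap TM$, we have
$V_{i}=\mathbb{R}n_{i}\oplus E_{i}$ and $TM=\mathbb{R}t\oplus
E_{1}\oplus E_{2}$.

By (\ref{dT}), $\nabla_{t}t=0$, and $\nabla T=(\Pi-f)A$ on $t^{\perp}$.
The Hessian $2\nabla(aT)$ of $f$ is symmetric. This shows that $\Pi$
commutes with $A$ on $t^{\perp}$ and that $X(a)=0$ for $X\perp t$. So
$A$ preserves $E_{1}$ and $E_{2}$. These bundles are parallel along $t$,
because ${\mathcal D}_{t}X=\nabla_{t}X$ for $X\perp t$.

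Let $X\in E_{1}$. From (\ref{dT}), $\nabla_{X}t=\cot\theta\,AX$, and so
$$
(\nabla_{X}A)t=\cot\theta\,(aA-A^{2})X .
$$
On the other hand,
\begin{equation}\label{Wn}
WX=\sin^{2}\theta\,\bar R_{X,n_{1}}n_{1},\qquad
C(t,X)=\bar R_{t,X}e_{0}=-\cot\theta\,WX .
\end{equation}
Adding the expressions for $(\nabla_{X}A)t$ and $C(t,X)$, and using
(\ref{W}), we obtain
$$
(\nabla_{t}A)X=(H-a)\cot\theta\,(a-A)X .
$$
Let $B$ be the trace-free part of $A|_{E_{1}}$. Along an integral curve
of $t$, parametrized by $\theta$,
$$
\frac{d}{d\theta}|B|^{2}=-2\,\frac{H-a}{a}\cot\theta\,|B|^{2}\leq-2\cot\theta\,|B|^{2}.
$$
Thus $|B|^{2}\sin^{2}\theta$ is non-increasing. Since $M$ is compact,
the curve extends backwards to arbitrarily small values of $\theta$, and
$B$ is bounded. Therefore $B=0$.

It follows that $W$ is a scalar on $E_{1}$. By (\ref{Wn}), its trace on
$E_{1}$ is a multiple of the Ricci curvature of $\bar R$ in the
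direction $n_{1}$, which is zero. So $W=0$ on $E_{1}$ and, by symmetry,
on $E_{2}$. As $WT=0$, we have $W=0$ on $U$. Proposition \ref{ker} and
the density of $U$ give $A=\mathrm{Id}$ on $M$. Now $\mathcal D$ is the
restriction to $M$ of the Levi-Civita connection of the metric cone, and
the two have the same holonomy. We conclude by (H4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} ii)]
We pass to the universal cover, which is compact by Myers' theorem.
Since $\psi$ is $\mathcal D$-parallel, parallel transport conjugates the
groups $G_{p}$ into each other, and $G_{p}$ contains the holonomy group
of $\mathcal D$. By Proposition \ref{conn}, $\bar R$ at $p$ has values
in the Lie algebra of $G_{p}$.

If $G_{p}$ is reducible, an invariant orthogonal splitting of $V_{p}$
extends to a splitting of $V$ as in Proposition \ref{red}. If $G_{p}$ is
irreducible and not transitive, then $\bar R=0$ everywhere by (H1), and
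we apply Proposition \ref{ker} and (\ref{curv}). In both cases
$A=\pm\mathrm{Id}$ and $g$ has constant curvature $1$.

A non-zero decomposable $2$-form acts invertibly on spinors, so
$G_{p}\neq SO(n+1)$. If $n$ is even and $n\neq6$, then (H2) shows that
$G_{p}$ is not transitive. In this case $M$ is an orientable spherical
space form of even dimension, hence a sphere.
\end{proof}

\section{Applications of the main result}\label{appl}

\subsection{Spheres and special structures}

\begin{cor}
Every generalized Killing spinor on the round sphere $S^{n}$, $n\geq4$,
$n\neq7$, is a Killing spinor. The non-Killing ones on $S^{7}$ are
exactly the non-zero constant multiples of the canonical spinors of the
$3$-Sasakian structures of the round metric.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm} i). The converse for $S^{7}$ is the result of
\cite{af} recalled in Section \ref{can}.
\end{proof}

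An $SU(3)$-structure $(\omega,\Psi)$ on a $6$-manifold is half-flat if
$\omega^{2}$ and $\mathrm{Re}\,\Psi$ are closed. A $G_{2}$-structure is
cocalibrated if its $3$-form is coclosed. Each of these conditions says
that the defining unit spinor is generalized Killing (see \cite{acfh}).
Killing spinors with $A\neq0$ correspond to nearly K\"{a}hler and to
nearly parallel structures. So Theorem \ref{thm} i) has the following
consequence, which needs no completeness assumption.

\begin{cor}
No half-flat $SU(3)$-structure and no cocalibrated $G_{2}$-structure
induces a metric of constant negative curvature. In constant curvature
$1$, every half-flat structure is nearly K\"{a}hler, and every
cocalibrated $G_{2}$-structure is either nearly parallel or locally of
the form (\ref{g2}), up to sign.
\end{cor}

\subsection{Einstein manifolds}

Theorem \ref{thm} ii) shows in particular that there are no generalized
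Killing spinors on compact quaternionic-K\"{a}hler manifolds of positive
scalar curvature and dimension at least eight. There are none on
K\"{a}hler-Einstein Fano manifolds of complex dimension different from
$1$ and $3$ either. Proposition \ref{red} also has a consequence which
does not mention spinors. For a Euclidean ambient space it is classical
(see \cite{fialkow}).

\begin{cor}
Let $M^{n}$, $n\geq3$, be a closed connected hypersurface of a
Ricci-flat Riemannian manifold with reducible restricted holonomy. If
$M$ is Einstein with positive scalar curvature, then it is totally
umbilical and has constant curvature.
\end{cor}

\begin{proof}
Rescale so that $\mathrm{Ric}=(n-1)g$, and pass to the universal cover
of $M$. Let $V$ be the pull-back of the ambient tangent bundle, $e_{0}$
a unit normal field, and $\mathcal D$ and $\bar R$ the ambient
connection and curvature. Then (\ref{curv}) expresses the Gauss and
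Codazzi equations, and Proposition \ref{red} applies.
\end{proof}

\section{Symmetric spaces}\label{sym}

A symmetric space with a non-parallel Killing spinor has constant
curvature (see e.g. \cite{bms}). For generalized Killing spinors on
irreducible compact spaces there is exactly one further example.

\begin{prop}\label{symm}
A simply connected irreducible symmetric space of compact type carries a
generalized Killing spinor if and only if it is a round sphere or
$\mathbb{C}P^{3}$.
\end{prop}

\begin{proof}
Spheres carry Killing spinors. The example on $\mathbb{C}P^{3}$ is
known, and is obtained as follows. Start with the $Sp(2)$-invariant
nearly K\"{a}hler structure, and rescale the metric by a constant along
the fibres of $\mathbb{C}P^{3}\to S^{4}$. This multiplies $\Psi$ by a
constant, so $\mathrm{Re}\,\Psi$ stays closed. The form $\omega^{2}$ is
closed because there are no non-zero invariant $5$-forms. All these
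structures are therefore half-flat, and one of them induces the
Fubini-Study metric.

Conversely, suppose that $M^{n}$ is not a sphere and carries a
generalized Killing spinor. If $n\leq7$, then $M$ is $\mathbb{C}P^{2}$,
$SU(3)/SO(3)$, the complex quadric of dimension three or
$\mathbb{C}P^{3}$, and only the last one is spin. Even dimensions
$n\geq8$ are excluded by Theorem \ref{thm} ii). It remains to exclude
odd $n\geq9$.

Fix $p\in M$. By Theorem \ref{thm} ii), $G_{p}$ is transitive, and
$G_{p}\neq SO(n+1)$. By (H2) and (H3), the values of $\bar R$ commute
with an orthogonal complex structure $J$ of $V_{p}$. Let $\xi=Je_{0}$
and let $D$ be the orthogonal complement of $\xi$ in $T_{p}M$. For
$u,v\in D^{1,0}$ we have $\bar R_{u,v}=0$, so (\ref{curv}) gives
\begin{equation}\label{dec}
R_{u,v}=-Au\wedge Av .
\end{equation}
The left side belongs to $\mathfrak{k}_{\mathbb{C}}$, where
$\mathfrak{k}\subset\mathfrak{so}(T_{p}M)$ is the isotropy algebra,
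which is the image of the curvature operator.

We claim that $\mathfrak{k}_{\mathbb{C}}$ has no element of rank two.
Since $n$ is odd, the complexified isotropy representation is
irreducible and $\mathfrak{k}$ is semisimple. The elements of rank two
form a closed invariant subvariety of
$\mathbb{P}(\mathfrak{k}_{\mathbb{C}})$. If it is non-empty, then by
Borel's fixed point theorem it contains the highest root vector $Z$ of a
simple ideal. Write the representation as $S\otimes S'$, where this
ideal acts on $S$ and the remaining ideals act on $S'$. Then $\dim S'$
is odd and divides the rank of $Z$. So $\dim S'=1$ and $\mathfrak{k}$ is
simple. By Cartan's list (see Chapter 7 of \cite{besse}), the
representation is one of the following:
\begin{itemize}
\item the adjoint representation of $\mathfrak{k}\neq\mathfrak{su}(2)$,
where $Z$ has rank $2h^{\vee}-2$ and $h^{\vee}\geq3$ is the dual Coxeter
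number;
\item $S^{2}_{0}\mathbb{C}^{k}$ for $\mathfrak{so}(k)$, $k\geq5$, where
$Z$ has rank $2k-2$;
\item $\Lambda^{2}_{0}\mathbb{C}^{2k}$ for $\mathfrak{sp}(k)$, $k\geq3$,
where $Z$ has rank $2k-2$.
\end{itemize}
In each case the rank is at least four, which proves the claim.

By (\ref{dec}), $R_{u,v}=0$ for all $u,v\in D^{1,0}$. The curvature
operator is symmetric, so every $Z\in\mathfrak{k}$ has the form
$Z=Z_{D}+\xi\wedge Z\xi$ with $Z_{D}\in\mathfrak{u}(D)$. For
$Z,Z'\in\mathfrak{k}$,
$$
[Z,Z']_{D}=[Z_{D},Z'_{D}]+Z\xi\wedge Z'\xi .
$$
Hence $x\wedge y\in\mathfrak{u}(D)$ for all $x,y\in\mathfrak{k}\xi$. Any
two independent vectors of $\mathfrak{k}\xi$ therefore span a complex
line, and $\dim\mathfrak{k}\xi\leq2$. The isotropy orbit of $\xi$ spans
$T_{p}M$, so $\mathfrak{k}$ acts on it effectively by Killing fields.
This gives $\dim\mathfrak{k}\leq3$. But $n$ is the rank of $M$ plus the
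sum of the multiplicities of the positive restricted roots, and each of
these two numbers is at most $\dim\mathfrak{k}$. So $n\leq6$, a
contradiction.
\end{proof}

\end{document}
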